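\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotically harmonic homogeneous manifolds]{Heintze groups and the classification of asymptotically harmonic homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

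\begin{abstract}
We classify the homogeneous Riemannian manifolds without conjugate points whose horospheres all have the same constant mean curvature. First, such a manifold is flat or is isometric to a solvable Lie group satisfying Heintze's criterion. Second, in the latter case it is a real hyperbolic space or a Damek--Ricci space. This removes the Einstein assumption from a theorem of Heber. No sign condition on the curvature is imposed.
\end{abstract}

\maketitle

\section{Introduction}

A complete simply connected Riemannian manifold without conjugate points is called {\it asymptotically harmonic} if all its horospheres have the same constant mean curvature $h$. The notion goes back to F. Ledrappier \cite{Le}. Every noncompact simply connected harmonic manifold has this property. Whether the converse holds is a basic question of the subject; see \cite{Kn,KP} for background. The difficulty is that harmonicity gives local curvature identities, the first being the Einstein equation, whereas asymptotic harmonicity is a condition at infinity.

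The converse is known in the following situations.
\begin{enumerate}
\item If the manifold covers a closed negatively curved manifold, then it is a rank one symmetric space, by \cite{FL,BFL,BCG}.
\item If the dimension is three and $h>0$, then the curvature is constant, by V. Schroeder and H. Shah \cite{SS}.
\item If the manifold is homogeneous {\it and Einstein}, then it is flat, or rank one symmetric, or a Damek--Ricci space, by J. Heber \cite{Heb}.
\end{enumerate}
The Einstein assumption in (3) makes the structure theory of Einstein solvmanifolds available, and leads to solvable groups whose defining derivations are symmetric. For a general homogeneous metric there is no such normal form. Asymptotic harmonicity of general negatively curved homogeneous spaces was studied by C. Connell \cite{Co}, through their measures at infinity. One is led to

\begin{question}\label{question}
Is every asymptotically harmonic homogeneous manifold harmonic? Equivalently, can the Einstein assumption be removed from Heber's theorem?
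\end{question}

To our knowledge this has been open, even in negative curvature. We answer it affirmatively by two main theorems.

\begin{theorem}\label{main-1}
Let $M$ be an asymptotically harmonic homogeneous manifold. If $h=0$, then $M$ is flat. If $h>0$, then $M$ is isometric to a simply connected solvable Lie group with a left invariant metric, whose Lie algebra $\s$ satisfies Heintze's criterion: $\s=\R y\oplus[\s,\s]$, and all eigenvalues of $\ad y$ on $[\s,\s]$ have positive real parts.
\end{theorem}

\begin{theorem}\label{main-2}
For a simply connected homogeneous Riemannian manifold $M$ without conjugate points, the following are equivalent:
\begin{enumerate}
\item $M$ is asymptotically harmonic;
\item up to scaling, $M$ is a Euclidean space, a real hyperbolic space or a Damek--Ricci space;
\item $M$ is harmonic.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main-1} follows the scheme by which M. Xu \cite{Xu} extended the Heintze--Kobayashi--Wolf theory to Finsler geometry. He passes to the abelianization of $[\s,\s]$ by a linear submersion and follows the quotient norm along $e^{t\ad y}$. A critical point of this function lifts horizontally to a homogeneous geodesic, along which the curvature hypothesis fails. We have no curvature hypothesis, and use Lyapunov exponents in its place.

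The proof of Theorem \ref{main-2} differs from Heber's. We expand a Busemann function at infinity, in the manner of \cite{GZ}. The first term shows that $[\s,\s]$ is a Carnot algebra, and that a sub-Laplacian on it has a real analytic fundamental solution. This forces the step to be at most two. The next terms allow us to make $\ad y$ symmetric. We finish, as Heber does, by computing a Jacobi determinant along explicit geodesics; ours are horizontal lifts from the abelianization.

Section 2 collects background material. Sections 3 and 4 prove Theorems \ref{main-1} and \ref{main-2} respectively.

\section{Preliminaries on asymptotic harmonicity and nilpotent groups}

\subsection{Unstable Jacobi fields}
Let $M$ be complete, simply connected and without conjugate points, with $\dim M=n+1\geq2$. Then $M$ is contractible and all its geodesics minimize. For a unit vector $v$, the normal Jacobi fields along $\gamma_v$ which vanish at time $-R$ satisfy $J'(0)=U_R(v)J(0)$. As $R\to\infty$, the symmetric operators $U_R(v)$ decrease to a limit $U(v)$. Its graph is the space $L^u$ of {\it unstable} Jacobi fields, which is Lagrangian for the Wronskian and is invariant under the geodesic flow and under isometries. Along each geodesic, $U$ solves the Riccati equation $U'+U^2+R(\cdot,\dot\gamma)\dot\gamma=0$.

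Asymptotic harmonicity means that $\tr U(v)=h$ for all $v$. Then $h\geq0$, because $U(v)+U(-v)\geq0$. Moreover $\mathrm{Ric}(v,v)=-\tr U(v)^2$, and every basis of $L^u$ satisfies
\begin{equation}\label{wedge}
|J_1\wedge\cdots\wedge J_n|(s)=c\,e^{hs},\qquad c>0.
\end{equation}
The next fact, from \cite[Section 2]{Eb}, applies to all homogeneous $M$.

\begin{lemma}\label{eberlein}
If the curvature is bounded below, then each normal Jacobi field which is bounded for $s\leq0$ belongs to $L^u$.
\end{lemma}

\subsection{Homogeneous geodesics}
Let $S$ be a Lie group with a left invariant metric, and let $\flat$ and $\sharp$ be the musical isomorphisms of $\s=\mathrm{Lie}(S)$. The geodesic flow on $S\times\s^*$ is given by $g^{-1}\dot g=p^\sharp$ and $\dot p=p\circ\ad(p^\sharp)$. So a unit vector $u$ with $\langle u,[u,\s]\rangle=0$ generates a geodesic $\exp(su)$. The linearization of the second equation at $u^\flat$ is
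$$\cM_u(\pi)=\pi\circ\ad u+u^\flat\circ\ad(\pi^\sharp),\qquad \pi\in\s^*.$$

\begin{lemma}\label{exponents}
If $S$ is asymptotically harmonic and $u$ is as above, then $2h$ is the sum of $|\re\lambda|$ over the eigenvalues $\lambda$ of $\ad u$ and of $\cM_u$, counted with multiplicity.
\end{lemma}

\begin{proof}
In the left trivialization, the linearized flow along $\exp(su)$ has constant coefficients. Its generator is block triangular, with diagonal blocks $-\ad u$ and $\cM_u$. The tangential Jacobi fields account for two zero eigenvalues. On the normal ones the generator is Hamiltonian and preserves $L^u$, and its trace on $L^u$ is $h$ by \eqref{wedge}. By Lemma \ref{eberlein}, $L^u$ contains all generalized eigenspaces with $\re\lambda>0$. Being Lagrangian, it then carries no eigenvalue with $\re\lambda<0$. So $h=\sum_{\re\lambda>0}\re\lambda$, and the spectrum is symmetric about $0$.
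\end{proof}

\subsection{Carnot groups and Damek--Ricci spaces}\label{carnot}
A {\it Carnot group} is a simply connected nilpotent Lie group $N$ with a grading $\n=\bigoplus_j\n_j$ such that $\n_{j+1}=[\n_1,\n_j]$. We write $d_R$ for the dilations, $|g|$ for a homogeneous norm, and $Q=\sum j\dim\n_j$. Elements of $\n$ act as left invariant vector fields. A {\it sub-Laplacian} is $\cL=\sum X_i^2$, where $X_i$ is a basis of $\n_1$, which we declare orthonormal.

We use the following standard facts \cite{BLU,FS}. The operator $\cL$ is hypoelliptic, and its heat kernel is a Schwartz function. If $Q>2$, it has a unique fundamental solution vanishing at infinity. This solution is homogeneous of degree $2-Q$, and is invariant under $g\mapsto g^{-1}$ and under all automorphisms preserving $\cL$.

Call $\n$ {\it nonsingular} if $\mu([\cdot,\cdot])$ is nondegenerate on $\n_1$ for every nonzero $\mu\in\n_2^*$.

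Let $\s=\R y\oplus\n_1\oplus\n_2$ be an orthogonal sum, with $|y|=1$ and $\ad y=j\,\mathrm{Id}$ on $\n_j$. Define $J_Z$ by $\langle J_ZX,X'\rangle=\langle Z,[X,X']\rangle$. If $\n_2=0$, the associated manifold is a real hyperbolic space. If $\n_2\neq0$ and $J_Z^2=-4|Z|^2\mathrm{Id}$ for all $Z\in\n_2$, it is a {\it Damek--Ricci space}, with the usual metric divided by four. All these spaces are harmonic \cite{DR}, and they include the rank one symmetric spaces of noncompact type.

\section{Proof of Theorem \ref{main-1}}

Write $M=G/H$, where $G$ is the identity component of the isometry group. As $M$ is contractible, $H$ is a maximal compact subgroup. The first two lemmas adapt the argument of \cite[Section 3]{Xu}.

\begin{lemma}\label{center}
If $h>0$, then $G$ has trivial center.
\end{lemma}

\begin{proof}
A nontrivial central element $\sigma$ moves all points by the same distance. Applying this to the midpoint of $x$ and $\sigma x$, we see that $\sigma$ translates the geodesic $\gamma$ through these points. Killing fields are $\sigma$-invariant, so they are bounded along $\gamma$. Their normal components are Jacobi fields which span $\dot\gamma^\perp$, and they lie in $L^u$ by Lemma \ref{eberlein}. Then \eqref{wedge} gives $h=0$.
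\end{proof}

\begin{lemma}\label{solvable}
Some connected solvable subgroup $S\subset G$ acts simply transitively on $M$. If $h=0$, then $S$ is unimodular.
\end{lemma}

\begin{proof}
If $h>0$, then $G$ is linear by Lemma \ref{center}, so its Levi subgroup has finite center. If $h=0$, then $\tr U_R(v)$ decreases to $0$, uniformly in $v$ by homogeneity and Dini's theorem. Thus $M$ and $G$ have subexponential volume growth. By \cite{Gu}, all eigenvalues of $\ad X$ are then imaginary for every $X\in\mathfrak g$. In particular, the Levi subgroup is compact and all subalgebras of $\mathfrak g$ are unimodular.

In both cases the first factor in an Iwasawa decomposition of the Levi subgroup is compact, so we may assume that it lies in $H$. The other two factors and the radical give a solvable subalgebra $\mathfrak g'$ with $\mathfrak g'+\mathfrak h=\mathfrak g$. For $X\in\mathfrak h\cap[\mathfrak g',\mathfrak g']$, the operator $\ad X$ is both nilpotent and semisimple. So $X$ is central, and $X=0$ by effectiveness. Hence $\mathfrak h\cap\mathfrak g'$ has a complement $\s$ in $\mathfrak g'$ containing $[\mathfrak g',\mathfrak g']$, and $\s$ is a subalgebra. Its group has an open orbit, which is complete and so equals $M$. The orbit map is a covering, hence a diffeomorphism.
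\end{proof}

We identify $M$ with $S$, and put $\n=\fl^0=[\s,\s]$ and $\fl^{j+1}=[\n,\fl^j]$.

\begin{lemma}\label{codim}
If $h>0$, then $\n$ has codimension one in $\s$. For a unit vector $y\perp\n$, we have $h=\sum|\re\lambda|$, summed over the eigenvalues of $\ad y$.
\end{lemma}

\begin{proof}
For a unit vector $y\perp\n$, the map $\cM_y$ is the transpose of $\ad y$. By Lie's theorem, the eigenvalues of $\ad y$ are the values of complex linear forms $\lambda_i$ on $\s$. Lemma \ref{exponents} gives $h|y|=\sum|\re\lambda_i(y)|$ on $\n^\perp$. A Euclidean norm is piecewise linear only in dimension at most one, and $\n\neq\s$.
\end{proof}

Assume $h>0$, fix such a vector $y$, and let $A=\ad y|_{\n}$. A {\it character} is a covector $p\in\n^*$ which vanishes on $\fl^1$.

\begin{lemma}\label{nomin}
For each nonzero character $p$, the function $\Phi(t)=|p\circ e^{tA}|^2$ has no local minimum.
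\end{lemma}

\begin{proof}
Suppose it has one. After replacing $p$ by a multiple of some $p\circ e^{t_0A}$, we have $|p|=1$, $\Phi'(0)=0$ and $\Phi''(0)\geq0$. The vector $u=p^\sharp\in\n$ is orthogonal to $\fl^1$, so it is a horizontal lift from $\fl^0/\fl^1$. It satisfies $\langle u,[u,\n]\rangle=0$ and $\langle u,[y,u]\rangle=\frac12\Phi'(0)=0$. Thus Lemma \ref{exponents} applies, and $\ad u$ is nilpotent.

Let $\mathcal A\subset\s^*$ be the annihilator of the ideal $\fl^1$. It contains $u^\flat\circ\ad w$ for every $w\in\s$. So $\cM_u$ preserves $\mathcal A$ and is nilpotent on $\s^*/\mathcal A$. Write elements of $\mathcal A$ as $(\pi_0,\pi')=(\pi(y),\pi|_\n)$. Then
$$\cM_u(\pi_0,\pi')=(-\ell(\pi'),\ \pi_0\,p\circ A),\qquad
\ell(\pi')=\langle\pi'\circ A,p\rangle+\langle p\circ A,\pi'\rangle .$$
Every nonzero eigenvalue therefore satisfies $\lambda^2=-\ell(p\circ A)=-\frac12\Phi''(0)\leq0$. Lemma \ref{exponents} gives $h=0$, a contradiction.
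\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Suppose $h=0$. Then $S$ is solvable and unimodular, and $\mathrm{Ric}(v,v)=-\tr U(v)^2\leq0$. Such a left invariant metric is Ricci flat \cite{Do}. So $U=0$, and $M$ is flat by the Riccati equation.

Suppose $h>0$, and consider the eigenvalues of $A$ on $\fl^0/\fl^1$. If one has zero real part, then some $\Phi$ is periodic or constant. If two have real parts of opposite signs, then some $\Phi$ tends to $+\infty$ at both ends. Both cases contradict Lemma \ref{nomin}. After a possible change of the sign of $y$, all real parts are positive. Each $\fl^j/\fl^{j+1}$ is an equivariant quotient of a tensor power of $\fl^0/\fl^1$, so the same holds on $\n$. Note that $h=\tr A$ by Lemma \ref{codim}.
\end{proof}

\section{Proof of Theorem \ref{main-2}}

The implication (2)$\Rightarrow$(3) is in \cite{DR}, and (3)$\Rightarrow$(1) is classical \cite{Kn}. We prove (1)$\Rightarrow$(2).

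\subsection{Preparation: analytic fundamental solutions}

\begin{proposition}\label{analytic}
Suppose that a sub-Laplacian $\cL$ on a Carnot group $N$ has a fundamental solution $\Gamma$ which is real analytic on $N\setminus\{e\}$. Then $\n$ is nonsingular and $\n_3=0$.
\end{proposition}

Obstructions of this kind are due to Helffer \cite{Hel} and Christ \cite{Ch}, and the use of traces to find nonlinear eigenvalues comes from \cite{PR,CHL,HRW}. We claim no priority for the proposition, but we need it for every Carnot group, so we give a proof. Its hypothesis is assumed throughout this subsection.

\begin{lemma}\label{liouville}
Let $Z\in\n_k$ with $k\geq2$. If $\cL w=0$, $Zw=iw$ and $|w(g)|\leq Ce^{C|g|}$ on $N$, then $w=0$.
\end{lemma}

\begin{proof}
Normalize $-\cL\Gamma$ to be the Dirac mass. Take a cutoff $\chi$ supported in $\{|g|\leq1\}$ and equal to $1$ near $e$. For any solution of $\cL w=0$ and $g$ near $e$, integration by parts gives
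$$w(g)=\int w(g')\Big(\Gamma(g^{-1}g')\,\cL\chi(g')+2\sum_i(X_i\Gamma)(g^{-1}g')\,X_i\chi(g')\Big)dg'.$$
The kernel is analytic in $g$, uniformly in $g'$. Hence $|Z^jw(e)|\leq C_1^{j+1}j!\sup_{|g|\leq1}|w|$. Applying this to $w\circ d_j$, we get
$$|w(e)|\leq C_1^{j+1}\,j!\,j^{-kj}\,Ce^{Cj}\longrightarrow0\qquad(j\to\infty).$$
The same argument applies to all left translates of $w$.
\end{proof}

\begin{lemma}\label{nonsingular}
$\n$ is nonsingular.
\end{lemma}

\begin{proof}
Suppose $\mu\neq0$ and $\mu([\cdot,\cdot])$ is degenerate. Divide $\n$ by $\ker\mu\oplus\n_3\oplus\cdots$. The quotient $\n_1\oplus\R Z$ has an orthonormal basis $X_a,X_a',W_b$ of $\n_1$, with at least one $W_b$, whose only nonzero brackets are $[X_a,X_a']=\theta_aZ$ with $\theta_a>0$. In exponential coordinates, the function
$$\exp\Big(iz-\tfrac14\sum\theta_a(x_a^2+x_a'^2)+\big(\textstyle\sum\theta_a\big)^{1/2}w_1\Big)$$
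is annihilated by the sub-Laplacian. Its pullback to $N$ contradicts Lemma \ref{liouville}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
Suppose $\n_3\neq0$. Fix a nonzero $\zeta\in\n_3^*$, and put $\phi(X,Z)=\zeta([X,Z])$ on $\n_1\times\n_2$.

{\bf Step 1}: {\it a three-step quotient.}
Divide $\n$ by the sum of the right kernel of $\phi$, of $\ker\zeta$, and of all $\n_j$ with $j\geq4$. We get $\n'=\n_1\oplus\fz\oplus\R T$ with $\zeta(T)=1$; let $N'$ be its group. Let $\fk\subset\n_1$ be the left kernel of $\phi$, and put $V=\fk^\perp$, $l=\dim V=\dim\fz\geq1$ and $m=\dim\n_1$. By nonsingularity, $\ad X:\n_1\to\n_2$ is onto for $X\neq0$. So $\dim\n_2<m$, and $\fk\neq0$.

The Jacobi identity gives $\phi(x,[X,X'])=0$ for $x\in\n_1$ and $X,X'\in\fk$. Hence $\fa=\fk\oplus\fz\oplus\R T$ is an abelian ideal of $\n'$. It also shows that, for $X\in\fk$, the form $q_X(x,x')=\phi(x,[x',X])$ on $V$ is symmetric. If $X\neq0$, then $q_X$ is nondegenerate: apply nonsingularity to $\mu=\phi(x,\cdot)$ and use $[\fk,X]=0$. Define $q:V\to\fk^*$ by $q(x)(X)=\frac12q_X(x,x)$.

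{\bf Step 2}: {\it a family of injective operators.}
For $\tau\in\fk^*$, let $\chi_\tau(X+Z+sT)=\tau(X)+s$ on $\fa$, and let $\pi_\tau$ be the representation of $N'$ on $L^2(V)$ induced from $e^{i\chi_\tau}$. It is irreducible, because $\phi$ pairs $V$ and $\fz$ perfectly, so that $\fa$ is a polarization. We have $\pi_\tau(T)=i$, and $\pi_\tau(X)=i(\tau+q(x))(X)$ for $X\in\fk$. Also $\pi_\tau=e^{i\tau}\otimes\pi_0$, where $\tau$ is extended by zero on $V\oplus\fz\oplus\R T$.

Let $H_\tau$ be the self-adjoint closure of $-\pi_\tau(\cL)$. Then $H_\tau\geq|\tau+q|^2$ and
$$H_\tau=H_0+2\langle\tau,q\rangle+\langle\tau,\tau\rangle .$$
This formula defines $H_\tau$ on the domain of $H_0$ for complex $\tau$ too, with the product extended bilinearly.

All these operators are injective. Indeed, if $H_\tau\varphi=0$, then $w(g)=\langle(e^{i\tau}\otimes\pi_0)(g)\varphi,\varphi\rangle$ satisfies $\cL w=0$ as a distribution, and so is smooth. Moreover $Tw=iw$ and $|w(g)|\leq Ce^{C|g|}$. Pulling back to $N$, Lemma \ref{liouville} gives $\|\varphi\|^2=w(e)=0$.

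{\bf Step 3}: {\it the heat trace.}
Let $k_t$ be the heat kernel of $N'$. For real $\tau$, the operator $e^{-tH_\tau}=\pi_\tau(k_t)$ has a Schwartz kernel, whose integral over the diagonal is the trace \cite[Section 4.2]{CG}. With $a=X+Z+sT$, this trace is
\begin{equation}\label{theta}
\Theta(t,\tau)=\int_V\int_\fa k_t(\exp a)\,e^{i(\tau(X)+\frac12q_X(x,x)+\phi(x,Z)+s)}\,da\,dx .
\end{equation}
Let $P$ be the Fourier transform of $k_1\circ\exp|_\fa$, a Schwartz function. By scaling,
$$\Theta(t,\tau)=t^{-l/2}\int_VP\big(t^{1/2}(\tau+q(x)),\ t\phi(x,\cdot),\ t^{3/2}\big)\,dx .$$
Therefore, for all $\beta$ and $j$, and uniformly in $\tau$,
\begin{equation}\label{thetabound}
|\partial_\tau^\beta\Theta(t,\tau)|\leq C_{\beta,j}\,t^{(|\beta|-3l)/2}(1+t)^{-j}.
\end{equation}
Fix integers $r>3l$ and $d>2r$. By \eqref{thetabound}, $H_\tau$ is invertible and $H_\tau^{-1/2}$ lies in the Schatten class $\mathcal S_r$.

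{\bf Step 4}: {\it a vanishing integral.}
Fix a real $\tau$ and a unit vector $\nu\in\fk^*$. We claim that
\begin{equation}\label{vanish}
\int_0^\infty\partial_\nu^d\Theta(t,\tau)\,\frac{dt}t=0 .
\end{equation}
For $E\geq0$, put $R_E=(H_\tau+E)^{-1}$ and $W_\lambda=H_{\tau+\lambda\nu}-H_\tau=2\lambda\langle\tau+q,\nu\rangle+\lambda^2$. Since $\|\langle\tau+q,\nu\rangle R_E^{1/2}\|\leq1$, the operator $C_E(\lambda)=R_E^{1/2}W_\lambda R_E^{1/2}$ is a quadratic polynomial in $\lambda$ with coefficients in $\mathcal S_r$. These coefficients tend to $0$ in $\mathcal S_r$ as $E\to\infty$.

We use the regularized determinant \cite[Chapter 9]{Si}. The function $\det_r(1+C_E(\lambda))$ is entire in $\lambda$ and is bounded by $\exp(c(1+|\lambda|)^{2r})$. Write $[\lambda^d]$ for the $d$-th Taylor coefficient at $0$, and set
$$\Lambda(E)=[\lambda^d]\log{\det}_r(1+C_E(\lambda))=\sum_{d/2\leq k\leq d}\frac{(-1)^{k+1}}k\,[\lambda^d]\tr(W_\lambda R_E)^k .$$
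Then $\Lambda(E)\to0$ as $E\to\infty$. For $E=0$, the determinant has no zeros by Step 2. Its logarithm is thus a polynomial of degree at most $2r$, and $\Lambda(0)=0$.

The resolvent expansion gives $\Lambda'(E)=\tr\,[\lambda^d](H_{\tau+\lambda\nu}+E)^{-1}$. Differentiating $r-1$ more times,
\begin{align*}
\Lambda^{(r)}(E)&=(-1)^{r-1}(r-1)!\,[\lambda^d]\tr(H_{\tau+\lambda\nu}+E)^{-r}\\
&=\frac{(-1)^{r-1}}{d!}\int_0^\infty t^{r-1}e^{-tE}\partial_\nu^d\Theta\,dt .
\end{align*}
The function $-\frac1{d!}\int_0^\infty e^{-tE}\partial_\nu^d\Theta\,\frac{dt}t$ is defined for $E\geq0$ by \eqref{thetabound}. It has the same $r$-th derivative as $\Lambda$ and also vanishes at infinity. So it equals $\Lambda$, and \eqref{vanish} follows.

{\bf Step 5}: {\it the contradiction.}
Pair \eqref{vanish} with Schwartz functions of $\tau$ whose Fourier transforms have compact support in $\fk\setminus\{0\}$, and insert \eqref{theta}. The $x$-integral is a Fresnel integral. After inserting $e^{-\epsilon|x|^2}$ and letting $\epsilon\to0$, it contributes $c(X)e^{-iq_X^*(Z)/2}$. Here $c(X)\neq0$, and $q_X^*(Z)$ is the value at $\phi(\cdot,Z)$ of the quadratic form dual to $q_X$. We conclude that the continuous function
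$$I(X)=\int_0^\infty\frac{dt}t\int k_t(\exp(X+Z+sT))\,e^{i(s-q_X^*(Z)/2)}\,dZ\,ds$$
vanishes wherever $\nu(X)\neq0$. All these integrals converge absolutely, because $k_t\geq0$ and $\int k_t\,dZ\,ds=(4\pi t)^{-m/2}e^{-|X|^2/4t}$.

By scaling, $\epsilon^mI(\epsilon X)$ is the same integral with the phase multiplied by $\epsilon^3$. As $\epsilon\to0$, it converges to $\int_0^\infty(4\pi t)^{-m/2}e^{-|X|^2/4t}\frac{dt}t>0$. This contradiction proves the proposition.
\end{proof}

\subsection{A function on the boundary at infinity}
By Theorem \ref{main-1}, we may assume that $M=S$ satisfies Heintze's criterion and that $h=\tr A$, with the notation of Section 3. If $n=1$, then $S$ is a hyperbolic plane, and if $n=2$, it has constant curvature by \cite{SS}. So let $n\geq3$. Scale the metric so that the smallest real part of an eigenvalue of $A$ is $1$. Then $h\geq3$.

Let $N$ be the group of $\n$, and write the points of $S$ as $(g,t)=g\exp(ty)$ with $g\in N$. Let $\delta_\lambda$ be the automorphism of $N$ with differential $e^{\lambda A}$. The maps $(g,t)\mapsto(\delta_\lambda g,t+\lambda)$ are isometries, which we also denote by $\delta_\lambda$.

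We regard a tensor $B\in S^2\n\otimes\mathbb C$ as a form on $\n^*$ or as a map from $\n^*$ to $\n\otimes\mathbb C$, and put $\cL_B=\sum B^{ij}X_iX_j$. Differentials of functions on $N$ are left trivialized. With $B_t(p,p)=|p\circ e^{tA}|^2$, the dual metric, volume and Laplacian of $S$ are
$$p_0^2+B_t(p,p),\qquad e^{-ht}\,dg\,dt,\qquad \Delta=\partial_t^2-h\partial_t+\cL_{B_t}.$$

The Killing fields from $\n$ give each unit speed geodesic a constant momentum $\xi\in\n^*$. Wherever $\dot t\neq0$, we have
\begin{equation}\label{ode}
g^{-1}\frac{dg}{dt}=\frac{B_tp}{\dot t},\qquad p=\xi\circ\Ad_g,\qquad \dot t=\pm\sqrt{1-B_t(p,p)} .
\end{equation}
The coefficient $B_t$ decays exponentially as $t\to-\infty$. So \eqref{ode} can be solved with data prescribed at $t=-\infty$, and bounded solutions have limits there. The solutions depend analytically on their data, and converge uniformly on complex neighborhoods of the data.

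Let $\gamma_\xi(s)$ be the geodesic with momentum $\xi$ such that $g\to e$ and $t-s\to0$ as $s\to-\infty$. By uniqueness,
\begin{equation}\label{scaling}
\gamma_\xi(s+\lambda)=\delta_\lambda\,\gamma_{\xi\circ e^{\lambda A}}(s).
\end{equation}

\begin{lemma}\label{jacobian}
The Jacobi fields $\partial_\xi\gamma_\xi$ are normal, and the map $(\xi,s)\mapsto\gamma_\xi(s)$ has Jacobian $c\,e^{hs}$, where $c>0$ is independent of $\xi$. Equivalently, with $\partial_\xi$ taken at fixed $t$,
\begin{equation}\label{det}
|\dot t|\,|\det\partial_\xi g|=c\,e^{h(s+t)}\qquad\text{wherever }\dot t\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scaling}, these fields tend to $0$ as $s\to-\infty$. So they are normal, and they lie in $L^u$ by Lemma \ref{eberlein}. Also by \eqref{scaling}, the Jacobian at $(\xi,s)$ is $e^{hs}$ times the Jacobian at $(\xi\circ e^{sA},0)$. As $s\to-\infty$, the latter tends to $c=\det\int_{-\infty}^0B_t\,dt>0$. Now apply \eqref{wedge}.
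\end{proof}

\begin{lemma}\label{endpoint}
For $\xi\neq0$, we have $t\to-\infty$, $g\to\cE(\xi)$ and $s+t\to F(\xi)$ along $\gamma_\xi$ as $s\to+\infty$. The function $F$ is analytic, and $\cE:\n^*\setminus\{0\}\to N\setminus\{e\}$ is an analytic diffeomorphism.
\end{lemma}

\begin{proof}
By \cite{Hei}, $S$ carries a negatively curved left invariant metric. This metric is bi-Lipschitz to ours, and each point of its ideal boundary is represented by a vertical ray $\{g_0\}\times[0,\infty)$ or $\{g_0\}\times(-\infty,0]$. Our geodesics minimize. By the Morse lemma, the forward ray of $\gamma_\xi$ stays within bounded distance of a vertical ray.

If that ray goes upward, then the Killing fields from $\n$ tend to $0$ along $\gamma_\xi$, which forces $\xi=0$. So it goes downward, and $t\to-\infty$, $g\to g_0$, $\dot t\to-1$. Now \eqref{ode} shows that $s+t$ converges, and that both limits are analytic in $\xi$.

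By \eqref{det}, $|\det d\cE|=ce^{hF}\neq0$. By \eqref{scaling},
$$\cE(\xi\circ e^{-\lambda A})=\delta_\lambda\cE(\xi),\qquad F(\xi\circ e^{-\lambda A})=F(\xi)+2\lambda .$$
So $\cE$ omits $e$, since otherwise it would be constant on a curve. Passing to the orbit spaces of these $\R$-actions, we get a local diffeomorphism between spheres of dimension $n-1\geq2$. It must be a diffeomorphism.
\end{proof}

Define analytic functions on $N\setminus\{e\}$ by
$$f_0=F\circ\cE^{-1},\qquad\rho=e^{f_0/2}.$$
Then $\rho\circ\delta_\lambda=e^\lambda\rho$.

For $g$ near a given point of $N\setminus\{e\}$ and $t\ll0$, the parameter $s$ of the descending geodesics $\gamma_\xi$ is a smooth function $b(g,t)$. By Lemma \ref{jacobian}, $\nabla b=\dot\gamma_\xi$ and $\Delta b=h$. Put $f=b+t$. Then $f(\cdot,t)\to f_0$ smoothly as $t\to-\infty$. Writing $df$ for the differential along $N$, we have $df=p$ and
\begin{equation}\label{pde}
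\partial_tf=1-\sqrt{1-B_t(df,df)},\qquad \partial_t^2f-h\partial_tf+\cL_{B_t}f=0 .
\end{equation}
In the limit,
\begin{equation}\label{df0}
df_0=\xi\circ\Ad_{\cE(\xi)}\quad\text{at the point }\cE(\xi).
\end{equation}

Write $A=D+K+A_0$, where $D$ is semisimple with real spectrum, $K$ is semisimple with imaginary spectrum, and $A_0$ is nilpotent. These are commuting derivations. Let $\n_1=\ker(D-1)$, and let $k$ be maximal with $A_0^k\n_1\neq0$. Then $B_t$ and $B_t'$ are $O(\beta_t)$ as $t\to-\infty$, where $\beta_t=t^{2k}e^{2t}$. By the first equation in \eqref{pde}, $\partial_tf$ and $f-f_0$ are $O(\beta_t)$, together with their derivatives along $N$. Substituting the first equation into the second, we obtain
\begin{equation}\label{expansion}
\cL_{B_t}f_0+\tfrac12(B_t'-hB_t)(df_0,df_0)=O(\beta_t^2).
\end{equation}

\subsection{The structure of $\n$}

\begin{lemma}\label{structure}
We have $A_0=0$ and $\n=\n_1\oplus\n_2$, where $\n_2=[\n_1,\n_1]=\ker(D-2)$, and $\n$ is nonsingular. In exponential coordinates $(x,z)$, the function $\rho$ is even in $x$ and in $z$, and $\rho(Rx,R^2z)=R\rho(x,z)$ for $R>0$.
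\end{lemma}

\begin{proof}
We have $\beta_t^{-1}B_t=C_t+o(1)$ and $\beta_t^{-1}B_t'=2C_t+C_t'+o(1)$. Here $C_t$ is a trigonometric polynomial whose values are positive semidefinite with range $A_0^k\n_1$. Its mean value $C$ has the same range. Dividing \eqref{expansion} by $\beta_t$ and averaging in $t$, we get $\cL_Cf_0+\frac{2-h}2C(df_0,df_0)=0$. That is,
$$\cL_C\Gamma=0\ \text{ on }N\setminus\{e\},\qquad\Gamma=\rho^{2-h}.$$
The function $\Gamma$ is positive and tends to $0$ at infinity.

Suppose that $A_0^k\n_1$ generates a proper subgroup $N_1$. On a coset $gN_1$ not containing $e$, the function $\Gamma$ attains a maximum. By Bony's maximum principle \cite{Bo}, it is constant on this closed noncompact set, which is absurd. Hence $A_0^k\n_1$ generates $\n$ and maps onto $\n/\fl^1$. As $A_0$ is nilpotent, this forces $k=0$. So $A_0$ vanishes on the generating subspace $\n_1$, and hence on $\n$. The eigenspaces of $D$ make $N$ a Carnot group with $Q=h$, and $\cL_C$ is a sub-Laplacian.

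Since the group $e^{\R K}$ is bounded, $\Gamma$ is comparable to $|g|^{2-Q}$. The distribution $\cL_C\Gamma$ is supported at $e$. If a test function $\varphi$ vanishes at $e$ and $\chi_\epsilon$ is a cutoff at scale $\epsilon$, then $\int\Gamma\,\cL_C(\chi_\epsilon\varphi)=O(\epsilon)$. So $\cL_C\Gamma$ is a multiple of the Dirac mass. The multiple is nonzero, because $\cL_C$ is hypoelliptic and $\Gamma$ is unbounded.

Thus a multiple of $\Gamma$ is the fundamental solution vanishing at infinity, and it is analytic off $e$. Proposition \ref{analytic} gives the structure of $\n$. The symmetries of $\rho$ follow from Subsection \ref{carnot}, using inversion and the automorphism $(x,z)\mapsto(-x,z)$.
\end{proof}

\subsection{Reduction to a symmetric derivation}
We now have a finite sum $B_t=\sum_\nu e^{\nu t}B_{(\nu)}$, with $\re\nu\in\{2,3,4\}$. In these three cases, $B_{(\nu)}$ lies in the complexification of $S^2\n_1$, $\n_1\cdot\n_2$ and $S^2\n_2$ respectively. Also $B_{(2)}=C$ and $\beta_t=e^{2t}$. Comparing coefficients in \eqref{expansion}, we get
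\begin{equation}\label{modes}
\cL_{B_{(\nu)}}\rho^{\nu-h}=0\qquad\text{for }\re\nu<4 .
\end{equation}

\begin{lemma}\label{first}
If $\re\nu=2$ and $\nu\neq2$, then $B_{(\nu)}=0$.
\end{lemma}

\begin{proof}
We first show that, at each point $(x,0)$ with $x\neq0$, the quadratic form $\mathcal P(X)=X^2\rho$ on $\n_1$ is positive semidefinite.

By \eqref{df0}, $df_0$ is a character at $\cE(\xi)$ if and only if $\xi$ is a character, and in that case $df_0=\xi$. By evenness in $z$, this happens at every $(x,0)$. So $x\mapsto df_0(x,0)=\cE^{-1}(x,0)$ is a local diffeomorphism from $\n_1\setminus\{0\}$ to $\n_1^*\setminus\{0\}$. It is homogeneous of degree $-1$ and $\dim\n_1\geq2$, so it is onto. This has two consequences.

First, $z=0$ is the only critical point of the proper function $\rho(x,\cdot)$. Hence $\rho(x,z)\geq\bar\rho(x):=\rho(x,0)$. Second, the Hessian of $\log\bar\rho$ is nondegenerate. Since $\bar\rho$ is homogeneous of degree one, its own Hessian annihilates $x$ and is nondegenerate on $\ker d\bar\rho$. There it is positive at a minimum point of $\bar\rho(x)/|x|$, and hence everywhere by connectedness. So $\bar\rho$ is convex. Together, these two facts give $\mathcal P\geq0$.

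Now let $\nu=2+i\omega$ and $B=B_{(\nu)}$. At $(x,0)$, the equations \eqref{modes} read
$$\rho\langle\mathcal P,C\rangle=(h-1)C(d\rho,d\rho),\qquad
\rho\langle\mathcal P,B\rangle=(h-1-i\omega)B(d\rho,d\rho).$$
Let $\kappa$ be the maximum of $|B(\eta,\eta)|/C(\eta,\eta)$ over nonzero real $\eta\in\n_1^*$, and choose $x$ so that $d\rho$ realizes it. Since $\mathcal P$ is a sum of squares, $|\langle\mathcal P,B\rangle|\leq\kappa\langle\mathcal P,C\rangle$. Thus $|h-1-i\omega|\kappa\leq(h-1)\kappa$, and $\kappa=0$.
\end{proof}

\begin{lemma}\label{second}
$B_t=e^{2t}B_{(2)}+e^{4t}B_{(4)}$.
\end{lemma}

\begin{proof}
We may assume $\n_2\neq0$, so that $h\geq4$. Let $w=\rho^{\nu-h}$ with $\re\nu<h$, and fix $x\neq0$. We claim that no nonzero constant coefficient operator in $z$ annihilates $w(x,\cdot)$. By homogeneity, $\partial_z^\beta w(x,z)=O(|z|^{-|\beta|})$, so the Fourier transform of $w(x,\cdot)$ is continuous away from the origin. If such an operator existed, this transform would be supported at the origin, and $w(x,\cdot)$ would be a polynomial. But it is nonzero and tends to $0$ at infinity. The claim follows.

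Let $\re\nu=3$. Write $\cL_{B_{(\nu)}}=\sum c^{ia}X_iZ_a$, where $X_i=\partial_{x_i}+\frac12\partial_{[x,X_i]}$ and $Z_a=\partial_{z_a}$. The part of \eqref{modes} which is even in $z$ says that $\sum c^{ia}\partial_{[x,X_i]}\partial_{z_a}w=0$. By the claim,
$$\mu\Big(\Big[x,\sum c^{ia}\mu(Z_a)X_i\Big]\Big)=0\qquad\text{for all }x\in\n_1,\ \mu\in\n_2^* .$$
Nonsingularity, applied to the real and imaginary parts, gives $c^{ia}=0$.

At this stage $B_t=e^{2t}C+O(e^{4t})$. The first equation in \eqref{pde} gives $f=f_0+e^{2t}f_2+O(e^{4t})$ and $\partial_tf=2e^{2t}f_2+O(e^{4t})$, with $f_2=\frac14C(df_0,df_0)$. Repeating the substitution which led to \eqref{expansion}, we find that its right side has the form $e^{4t}\psi(g)+O(e^{6t})$. So \eqref{modes} also holds for $\nu=4+i\omega$ with $\omega\neq0$. Such an exponent occurs only if $\dim\n_2\geq2$, and then $h>4$. The operator $\cL_{B_{(\nu)}}$ has constant coefficients in $z$, so it vanishes by the claim.
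\end{proof}

By Lemma \ref{second}, $\n_1\perp\n_2$ and $B_t(p,p)=|p\circ e^{tD}|^2$. The metric on $N\times\R$ depends only on the family $B_t$. We may therefore assume from now on that $A=D$.

\subsection{End of the proof}
If $\n_2=0$, then $M$ is a real hyperbolic space. Otherwise, take a unit vector $X\in\n_1$, and put $L=\ad X:\n_1\to\n_2$ and $\xi=X^\flat$. Since $\xi$ is a character, $p=\xi$ along $\gamma_\xi$. By \eqref{ode}, the ascending part of this geodesic is $g=\exp(xX)$ for $0<x<1$, with
$$e^{2t}=x(2-x),\qquad\dot t=1-x,\qquad ds=e^{-2t}dx,\qquad e^{s+t}=2x .$$

Differentiate \eqref{ode} with respect to $\xi$. Because $\xi$ is a character, the variation of $p$ is $\delta\xi\circ\Ad_g$. In the right trivialization, we get
$$\partial_\xi g=\int_0^x\Ad_g\Big(\mathrm{Id}_{\n_1}+e^{2t}\mathrm{Id}_{\n_2}+\frac{e^{2t}}{\dot t^2}X\otimes X\Big)\Ad_g^{\,*}\,dx',\qquad\Ad_g=\mathrm{Id}+x'L ,$$
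where the integrand is evaluated at the parameter $x'$. On $\R X$, this operator equals $x/(1-x)$. On $(\n_1\cap X^\perp)\oplus\n_2$, it equals
$$\begin{pmatrix}x\,\mathrm{Id}&\frac12x^2L^*\\[2pt] \frac12x^2L&\frac13x^3LL^*+(x^2-\frac13x^3)\mathrm{Id}\end{pmatrix}.$$
Take the Schur complement, and recall that $h=\dim\n_1+2\dim\n_2$. Then \eqref{det} becomes
$$x^h\det\Big(\mathrm{Id}+\frac x{12}(LL^*-4\,\mathrm{Id})\Big)=c\,(2x)^h,\qquad0<x<1 .$$
So the determinant is constant in $x$, and the symmetric operator $LL^*-4\,\mathrm{Id}$ is zero.

Since $L^*Z=J_ZX$, we have $|J_ZX|=2|Z|$ for every unit $X\in\n_1$ and every $Z\in\n_2$. As $J_Z$ is skew-symmetric, $J_Z^2=-4|Z|^2\mathrm{Id}$. Hence $M$ is a Damek--Ricci space, and Theorem \ref{main-2} is proved. \qed

\end{document}
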